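\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\def\Real{{\mathbb R}}
\def\Complex{{\mathbb C}}
\def\Sphere{{\mathbb S}^{d-1}}
\def\mfm{{\mathfrak M}}
\def\mcp{{\mathcal P}}
\def\mcc{{\mathcal C}}
\def\mcz{{\mathcal Z}}
\def\EE{{\mathbb E}}

\title[The Weyl law for resonances in holomorphic families]
{Schr\"odinger operators and the Weyl law for resonances in holomorphic
families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that one member of a holomorphic family of potentials supported in
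a ball has the maximal resonance asymptotics. Christiansen proved that,
outside a pluripolar set of parameters, the integrated counting function
attains the maximal constant as an upper limit. We ask whether it does so as
a limit. For polynomial families, and for entire families of finite order, it
does for almost every parameter. For general families the answer is negative:
every $G_\delta$ subset of the disc, for example the complement of one point,
is exactly the set on which the asymptotics fail for some holomorphic family
of smooth potentials.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies when the Weyl law for resonances passes from one member
of a holomorphic family of Schr\"odinger operators to the others.

Let $d\geq 3$ be odd, and let $V\in L^\infty(\Real^d;\Complex)$ vanish
outside $\overline B(0,a)$. The cut-off resolvent of $-\Delta+V$ continues
meromorphically from $\Im\lambda>0$ to $\Complex$, and its poles are the
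resonances. We write $n_V(r)$ for the number of resonances of modulus at most
$r$, with multiplicity, and $N_V(r)=\int_0^r(n_V(s)-n_V(0))s^{-1}ds$.
By work of Zworski \cite{zwodd} and Stefanov \cite{stefanov},
$$dN_V(r)\leq c_da^dr^d+o(r^d),$$
with the constant $c_d$ of (\ref{eq:H}). Following Christiansen \cite{ch}, let
$\mfm_a$ be the set of such $V$ for which
$$n_V(r)=c_da^dr^d+o(r^d),$$
or, equivalently, $dN_V(r)/r^d\to c_da^d$. Real radial potentials which are
$C^2$ on the closed ball and nonzero on its boundary belong to $\mfm_a$
\cite{zwrad,stefanov}, while some nonzero complex potentials have no
resonances \cite{nores}. For $V\in\mfm_a$ the number of resonances in each
sector has known asymptotics \cite{ch}, and so does the number in dilates of
more general regions \cite{dn}.

Let $\Omega\subset\Complex^p$ be open and connected, and let
$z\mapsto V(z)\in L^\infty(\Real^d)$ be holomorphic on $\Omega$, with
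$\supp V(z)\subset\overline B(0,a)$. Suppose that $V(z_0)\in\mfm_a$ for some
$z_0$. Then \cite[Theorem 1.2]{ch} states that
\begin{equation}\label{eq:limsup}
\limsup_{r\to\infty}\frac{N_{V(z)}(r)}{r^d}=\frac{c_da^d}{d}
\end{equation}
outside a pluripolar set, and \cite[Theorem 1.3]{ch} gives a true limit after
averaging in $z$. One would like to have a limit in (\ref{eq:limsup}) itself,
that is, to know that
$$E=\{z\in\Omega:\ V(z)\notin\mfm_a\}$$
is small. Dinh and Vu \cite{dv} proved that $E$ is pluripolar under the
additional hypothesis $n_{V(z_0)}(r)=c_da^dr^d+O(r^{d-\delta})$, $\delta>0$,
and obtained a remainder estimate as well. Cunningham \cite{cu} has proved an
analog in even dimensions, again assuming a power remainder.

Our first theorem removes this hypothesis for a large class of families, and
weakens it for all families.

\begin{thm}\label{thm:pos}
Let $V(z)$ be as above, with $V(z_0)\in\mfm_a$.

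(a) Suppose that $\Omega=\Complex^p$ and $\|V(z)\|_\infty\leq C\exp(|z|^q)$
for some $C,q>0$. Then every complex line not contained in $E$ meets $E$ in a
set of Hausdorff dimension zero. Moreover, $E$ has measure zero in
$\Complex^p$, and $E\cap\Real^p$ has measure zero in $\Real^p$.

(b) For any $\Omega$, the set $E$ is pluripolar if
$$\int_1^\infty|dN_{V(z_0)}(r)-c_da^dr^d|\,r^{-d-1}dr<\infty.$$
\end{thm}

For instance, if $V_0$ is any element of $\mfm_a$ and $V_1$ is any bounded
potential supported in the ball, then $(1-z)V_0+zV_1\in\mfm_a$ for all $z$
outside a set of dimension zero.

Our main result is that some extra hypothesis is necessary. Without one, the
limit may fail to exist at every parameter other than $z_0$.

\begin{thm}\label{thm:neg}
Let $\Omega$ be the unit disc in $\Complex$, and let $G\subset\Omega$ be any
$G_\delta$ set. There is a bounded holomorphic family of potentials
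$V(z)\in C^\infty(\Real^d;\Complex)$, supported in $\overline B(0,a)$, such
that (\ref{eq:limsup}) holds for every $z\in\Omega$ and $E=G$. In particular,
there is such a family with $V(0)\in\mfm_a$ and
$$\liminf_{r\to\infty}\frac{N_{V(z)}(r)}{r^d}<
\limsup_{r\to\infty}\frac{N_{V(z)}(r)}{r^d}\quad\text{for all } z\neq0.$$
\end{thm}

This is a consequence of the next theorem, in which the Weyl law can be
switched off independently at each of a sequence of scales.

\begin{thm}\label{thm:univ}
There are numbers $r_j\to\infty$ and potentials
$W_j(w_1,\dots,w_j)\in C_c^\infty(B(0,a))$, holomorphic for
$|w_1|,\dots,|w_j|<2$, with the following properties. The series
$V_w=\sum_jW_j$ converges in $C^\infty(\Real^d)$, uniformly in
$w=(w_1,w_2,\dots)$. For every $w$ we have
$\limsup_{r\to\infty} dN_{V_w}(r)/r^d=c_da^d$, and
$$V_w\in\mfm_a\quad\text{if and only if}\quad
\lim_{j\to\infty}r_j^{-2}\ln|w_j|=0.$$
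\end{thm}

Some questions remain. Our examples are complex-valued, as is allowed in
\cite{ch,dv}, and we do not know whether they can be made real for real $z$.
We do not prove that $E$ is pluripolar in Theorem \ref{thm:pos}(a). Dinh and
Vu suggested that their exceptional set should be a countable union of
analytic sets. Theorem \ref{thm:neg} rules this out under the hypothesis of
\cite{ch}, but does not decide it under theirs.

The proof of Theorem \ref{thm:pos} follows the plurisubharmonic method of
\cite{polar,ch,dv}. The additional point is that the optimal upper bound at
frequency $r$ is uniform for potentials of size comparable to $r$. For Theorem
\ref{thm:univ} we use thin layers carrying small, rapidly oscillating
potentials. That such potentials act through a quadratic effective term is
known from \cite{dvw,drouot}; here that term is made to imitate a differential
operator of very high order. The layer $W_j$ is then adjusted so that, when
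$w_j=0$, on the order of $r_j^d$ resonances gather at $-ir_j/a$. This step is
modeled on pole assignment in control theory \cite{wonham}. Very small
perturbations were used for the opposite purpose, to produce a Weyl law, by
Sj\"ostrand \cite{sj}.

By scaling, we take $a=1$ from now on. Positive constants $c$ and $C$ may
change from line to line.

\section{Some complex analysis}

We collect here three elementary lemmas.

\begin{lemma}\label{l:super}
Let $v\geq0$ be superharmonic in $|z|<R$, where $R>2$, and let
$v(0)\leq\epsilon$, $\epsilon>0$. Let $\mu$ be a probability measure on
$|z|\leq1$ with $\int|z-w|^{-\alpha}d\mu(z)\leq C_\mu$ for all $w$, where
$\alpha>0$. Then
$$\mu\{v>\eta\}\leq3^\alpha C_\mu(R/2)^{-\alpha\eta/(2\epsilon)}
\quad\text{for }\eta\geq6\epsilon.$$
\end{lemma}
\begin{proof}
Let $\nu$ be the Riesz measure of $v$ restricted to $|w|<2$. By the Riesz
decomposition in $|z|<R$, its mass is at most $m=\epsilon/\ln(R/2)$. The
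Riesz decomposition in $|z|<2$ and Harnack's inequality give
$v(z)\leq3\epsilon+\int\ln(3/|z-w|)d\nu(w)$ for $|z|\leq1$. By Jensen's
inequality, $\int e^{\alpha(v-3\epsilon)/m}d\mu\leq3^\alpha C_\mu$. Now use
Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{l:fixed}
Suppose that a holomorphic map sends the ball $\|x\|<\delta$ of a Banach space
into $\|x\|\leq\delta/4$, and depends holomorphically on some parameters. Then
it has a fixed point which is holomorphic in those parameters.
\end{lemma}
\begin{proof}
By Cauchy's estimate the derivative has norm at most $1/3$ on
$\|x\|\leq\delta/4$. Hence the iterates of $0$ converge, uniformly in the
parameters.
\end{proof}

Put $\Upsilon(s)=-\ln s-(1-s^2)/2$ for $0<s<1$, and $\Upsilon(s)=0$ for
$s\geq1$. This function is positive and decreasing on $(0,1)$.

\begin{lemma}\label{l:Q}
Fix $A>0$. For $r$ large and $1/2\leq\varrho\leq1$, let
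$\zeta_1,\dots,\zeta_k$ be obtained by moving each point of
$(10A/r)(\mathbb Z+\frac12)^2\cap\{|\zeta|\leq\varrho\}$ by at most $A/r$. Set
$$Q(\zeta)=\zeta^k\prod_{\alpha=1}^k(\zeta-\zeta_\alpha)^{-1},\qquad
Q_\alpha=\Res_{\zeta_\alpha}Q.$$
Then $k\asymp r^2$, and if $0<|\zeta|\leq1$ and
$\min_\alpha|\zeta-\zeta_\alpha|\geq r^{-3}$, then
\begin{equation}\label{eq:Q}
\ln|Q(\zeta)|=-k\Upsilon(|\zeta|/\varrho)+O(r).
\end{equation}
Moreover, $|Q(\zeta)|\geq c|Q_\alpha|$ for
$|\zeta-\zeta_\alpha|\leq2r^{-3}$, and $|Q_\alpha|\leq e^{Cr}$.
\end{lemma}
\begin{proof}
Replace $\ln|\zeta-\zeta_\alpha|$ by the mean of $\ln|\zeta-\cdot|$ over the
square of side $10A/r$ centered at the corresponding lattice point. The error
is $O(\ln r)$ for the boundedly many squares nearest to $\zeta$, and
$O(r^{-1}|\zeta-\zeta_\alpha|^{-1})$ for the others, so it is $O(r)$ in total.
The union of the squares differs from the disc only within an annulus of width
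$O(1/r)$, which contributes another $O(r)$. The logarithmic potential of
normalized area on the disc is $\ln|\zeta|+\Upsilon(|\zeta|/\varrho)$. This
proves (\ref{eq:Q}). For $|\zeta-\zeta_\alpha|\leq2r^{-3}$ the logarithmic
derivative of $(\zeta-\zeta_\alpha)Q$ is $O(r^3)$. This and (\ref{eq:Q}) give
the last two assertions.
\end{proof}

\section{The functions $s_V(\lambda)$ and $H(\lambda)$}

Fix a real orthonormal basis of spherical harmonics on $\Sphere$. The letters
$Y,Y'$ denote basis elements, and $l,l'$ their degrees. Let $\mcp_L$ be the
span of those with $l\leq L$. Transposes, written $\top$, and the word
``symmetric'' refer to the bilinear pairing. Let $Pf(\omega)=f(-\omega)$, and
$$\EE(\lambda)f(x)=\int_{\Sphere}e^{-i\lambda x\cdot\omega}f(\omega)d\omega.$$
Then $\EE(\lambda)Y(x)=m_l(\lambda|x|)Y(x/|x|)$, where
$$m_l(\lambda)=(2\pi)^{d/2}(-i\lambda)^{1-d/2}I_\nu(-i\lambda),\qquad
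\nu=l+d/2-1.$$
We always write $u=\EE(\lambda)Y$, $u'=\EE(\lambda)Y'$, and
$R_V=(-\Delta+V-\lambda^2)^{-1}$. The determinant of the scattering matrix is
\cite[Chapter 3]{dz}
\begin{equation}\label{eq:s}
s_V(\lambda)=\det(I+\beta A_VP),\qquad
(A_V)_{YY'}=\int Vuu'-\int Vu\,R_V(Vu'),
\end{equation}
where $\beta=\lambda^{d-2}/(2i(2\pi)^{d-1})$. The matrix $A_V$ is symmetric.
The cut-off free resolvent is $O(1/|\lambda|)$ for $\Im\lambda\geq0$. So there
is a $c_0>0$ such that $s_V(\lambda)$ is holomorphic in $(V,\lambda)$, and
$\|V-VR_VV\|\leq2\|V\|_\infty$, when $\Im\lambda>0$ and
$\|V\|_\infty<c_0|\lambda|$. For each fixed $V$,
\begin{equation}\label{eq:jensen}
N_V(r)=\frac1{2\pi}\int_0^\pi\ln|s_V(re^{i\theta})|d\theta+O(r^{d-1});
\end{equation}
see \cite[Section 3]{ch} and \cite[Proposition 3.2]{dv}.

For $s\geq0$ and $\Im\lambda>0$ put
$$\phi(s,\lambda)=\Re\sqrt{s^2-\lambda^2}
-s\ln\left|\frac{s+\sqrt{s^2-\lambda^2}}{\lambda}\right|,$$
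using the principal square root. This function decreases in $s$ and increases
along rays in $\lambda$. It equals $\Im\lambda$ at $s=0$, and is at most $-s$
for $s\geq C|\lambda|$. After a change of variable, the definitions of $h_d$
and $c_d$ in \cite{stefanov,ch} read, for $\lambda=re^{i\theta}$,
\begin{equation}\label{eq:H}
H(\lambda):=h_d(\theta)r^d
=\frac4{(d-2)!}\int_0^\infty\phi_+(s,\lambda)s^{d-2}ds,\qquad
c_d=\frac d{2\pi}\int_0^\pi h_d(\theta)d\theta.
\end{equation}
Since $\dim\mcp_L=2L^{d-1}/(d-1)!+O(L^{d-2})$, monotonicity in $s$ gives
\begin{equation}\label{eq:sum}
\sum_Y2\phi_+(l,\lambda)=H(\lambda)+O(|\lambda|^{d-1}).
\end{equation}

For fixed $V$ the next bound is \cite[Theorem 3.3]{dv}, which refines
\cite{stefanov}. We need its uniformity in $V$.

\begin{lemma}\label{l:upper}
If $\Im\lambda>0$, $|\lambda|\geq2$ and $\|V\|_\infty<c_0|\lambda|$, then
$$\ln|s_V(\lambda)|\leq H(\lambda)+C|\lambda|^{d-1}\ln|\lambda|,$$
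where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
Apply $\EE(\lambda)$ to $(\omega_1+i\omega_2)^l$ and evaluate at
$(s,0,\dots,0)$. With $\varsigma=|\omega_1+i\omega_2|$, this gives
$m_l(\lambda s)=(-i)^l\int\varsigma^lJ_l(\lambda s\varsigma)d\omega$.
Kapteyn's inequality $|J_l(\lambda)|\leq e^{\phi(l,\lambda)}$
\cite[\S10.14]{dlmf} then shows that
\begin{equation}\label{eq:kap}
\|u\|_{L^2(B(0,1))}\leq Ce^{\phi(l,\lambda)}.
\end{equation}
These norms are the singular values of $\EE(\lambda)$ as a map into
$L^2(B(0,1))$. The inequalities of Weyl and Horn give
$|s_V(\lambda)|\leq\prod_Y(1+C|\lambda|^{d-1}e^{2\phi(l,\lambda)})$. Now use
(\ref{eq:sum}).
\end{proof}

For $r\geq2$ and $\|V\|_\infty<c_0r$ we define
$$v_r(V)=\int_1^2\int_0^\pi\left(h_d(\theta)+C_1\frac{\ln r}r
-\frac{\ln|s_V(rse^{i\theta})|}{(rs)^d}\right)d\theta\,ds,$$
where $C_1$ is fixed so that the integrand is nonnegative. The function
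$-v_r$ is plurisubharmonic along holomorphic families. By (\ref{eq:jensen}),
$v_r(V)\to0$ along a sequence of $r$ exactly when $dN_V(rs)/(rs)^d\to c_d$ in
$L^1([1,2],ds)$ along that sequence. As $N_V$ is monotone,
\begin{equation}\label{eq:equiv}
V\in\mfm_1\iff\lim_{r\to\infty}v_r(V)=0\iff\lim_{j\to\infty}v_{2^j}(V)=0.
\end{equation}

\begin{lemma}\label{l:crit}
Fix $V$ and a sequence $\rho\to\infty$. Suppose that for each $\xi$ in a dense
subset of the upper half plane there are points $\xi_\rho\to\xi$ with
$\liminf\rho^{-d}\ln|s_V(\rho\xi_\rho)|\geq H(\xi)$. Then $v_\rho(V)\to0$.
\end{lemma}
\begin{proof}
The subharmonic functions $f_\rho(\xi)=\rho^{-d}\ln|s_V(\rho\xi)|$ are at most
$H+o(1)$. By \cite[Theorem 4.1.9]{ho} they form a precompact family in
$L^1_{\rm loc}$, and each subharmonic limit $f$ satisfies $f\leq H$, with
equality on the dense set. By upper semicontinuity $f=H$.

It remains to control small angles. For large $C$ the function $C-f_\rho$ is
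positive and superharmonic on $1/2\leq|\xi|\leq3$, $\Im\xi>0$. Let
$0<\theta<\pi/4$, and consider the part of this set where
$\theta<\arg\xi<\theta+\pi/2$. Its harmonic measure, seen from a fixed small
disc about $\frac32e^{3\pi i/8}$, has density bounded below on
$[1,2]e^{i\theta}$. Averaging over that disc gives
$\int_1^2(C-f_\rho(se^{i\theta}))ds\leq C'$, uniformly in $\theta$ and $\rho$.
The same holds near $\theta=\pi$, and the lemma follows.
\end{proof}

Finally, let $\Sigma=\{\delta\leq\arg\lambda\leq\pi-\delta\}$, $\delta>0$.
The uniform asymptotics of $I_\nu$ \cite[\S\S10.40, 10.41]{dlmf} state that
$$I_\nu(x)=\frac{1+o(1)}{\sqrt{2\pi}(\nu^2+x^2)^{1/4}}\,
e^{\sqrt{\nu^2+x^2}}\left(\frac x{\nu+\sqrt{\nu^2+x^2}}\right)^\nu$$
as $x=-i\lambda\to\infty$ with $\lambda\in\Sigma$, uniformly in $l$. Use this
in a slightly larger sector, together with Cauchy's estimate on discs of
radius $c|\lambda|$. For large $\lambda\in\Sigma$ and all $l$ we get
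\begin{equation}\label{eq:logder}
\lambda m_l'(\lambda)/m_l(\lambda)=\sqrt{\nu^2-\lambda^2}+O(1),\qquad
\Re\sqrt{\nu^2-\lambda^2}\geq\Im\lambda.
\end{equation}
For $l\leq C|\lambda|$ we also get
\begin{equation}\label{eq:size}
\ln|m_l(\lambda)|=\phi(l,\lambda)+O(\ln|\lambda|),\qquad
|m_{l+1}(\lambda)/m_l(\lambda)|\asymp1.
\end{equation}

\section{Proof of Theorem \ref{thm:pos}}

By (\ref{eq:equiv}), $E$ is a Borel set. For part (a), choose an affine
coordinate $z$ on the given line so that $V(0)\in\mfm_1$. Suppose that $E$
meets the line in a set of positive dimension. After rescaling $z$, Frostman's
lemma gives a measure $\mu$ carried by $E$ which satisfies the hypothesis of
Lemma \ref{l:super}. The function $v_{2^j}(V(z))$ is nonnegative and
superharmonic for $|z|<cj^{1/q}$, and its value at $0$ tends to zero. Hence,
for each $\eta>0$,
$$\mu\{z:\ v_{2^j}(V(z))>\eta\}\leq j^{-2}\quad\text{for large }j.$$
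By the Borel--Cantelli lemma and (\ref{eq:equiv}), $\mu(E)=0$, a
contradiction.

Integration over the lines through $z_0$ shows that $E$ has measure zero.
Starting at $z_0$, we can make the coordinates real one at a time while
remaining outside $E$. Polar coordinates in $\Real^p$ about the resulting
point show that $E\cap\Real^p$ has measure zero.

For part (b), let $\Omega'\Subset\Omega$ be a domain containing $z_0$. For
large $j_0$ the series $-\sum_{j\geq j_0}v_{2^j}(V(z))$ has nonpositive
plurisubharmonic terms on $\Omega'$. It converges at $z_0$, by
(\ref{eq:jensen}) and the hypothesis, and equals $-\infty$ on $E\cap\Omega'$.
A countable union of pluripolar sets is pluripolar, so $E$ is pluripolar.
\qed

\section{Potentials supported in thin layers}

This section and the next prepare the proof of Theorem \ref{thm:univ}, and we
first describe the plan. Proposition \ref{p:layer} constructs a layer for
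which the rows and columns of $A_V$ of low degree are nearly arbitrary, while
the rest of $A_V$ is nearly diagonal. Lemma \ref{l:compare} shows that in a
nested sequence of layers at most two matter at any frequency. The diagonal
parts will give the Weyl law. In Section \ref{s:move} the free rows and columns
are used to move resonances within one disc.

For large $r$ we set
\begin{equation}\label{eq:param}
\gamma=\frac1{4d},\quad n=\lceil r^{1-\gamma}\rceil,\quad
t=\exp(-r^{1-\gamma/2}),\quad b=1-\frac1{\ln r},\quad
\zeta=\frac{2(\lambda^2+r^2)}{r^2}.
\end{equation}
Note that $r^{Cn}\ll t^{-c}\ll e^{cr}$ for any fixed $c$ and $C$. Fix a
constant $C_0$. By {\em data} we mean a pair of matrix polynomials in $\zeta$
of degree at most $3n$,
$$B_0(\zeta):\mcp_n\to\mcp_n,\qquad
B_1(\zeta):\mcp_n\to\mcp_{C_0r}\ominus\mcp_n,$$
where $B_0$ is symmetric and both have norm at most $10$ for $|\zeta|\leq1$.
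To these we associate the operator
$$K=\begin{pmatrix}B_0&B_1^\top\\B_1&I\end{pmatrix}
\quad\text{on }\mcp_n\oplus\mcp_n^\perp.$$
With a number $\Lambda$ to be chosen, put $q_l=1$ for $l\leq n$, and
$$q_l=\Lambda\prod_{k=0}^n(l-k)(l+k+d-2)\ \text{ for }l>n,\qquad
\mu_l(\lambda)=t\,q_l^{1/2}m_l(b\lambda).$$

\begin{prop}\label{p:layer}
There are $\Lambda\in[1,r^{Cn}]$ and a complex affine map from data to
potentials $W\in C_c^\infty(\Real^d)$ such that
$$\supp W\subset\{||x|-b|\leq r^{-5d}\},\qquad
\|W\|_{C^k}\leq C_k\,t\,r^{C(n+k)},$$
and such that, for each sector $\Sigma$ and all large $r$,
\begin{equation}\label{eq:layer}
\int Wuu'-\int Wu\,R_0(Wu')=\mu_l\mu_{l'}\bigl(K_{YY'}+O(r^{-n})\bigr).
\end{equation}
This holds uniformly in the data, in $l,l'\leq r^{4d}$, and in
$\lambda\in\Sigma$ with $r^{1/2}\leq|\lambda|\leq r^{4d}$.
\end{prop}

\begin{proof}
{\em Step 1: a differential operator on the sphere.}
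Consider operators $\sum_Ia_I(\omega)Z_I$, where $Z_I$ is a product of at most
$Cn$ of the vector fields $x_k\partial_{k'}-x_{k'}\partial_k$, where
$a_I\in\mcp_{Cr}$, and where $\sum\|a_I\|_\infty\leq r^{Cn}$. Call these
operators admissible. By Bernstein's inequality, products and transposes of
admissible operators are admissible, with a larger $C$. An admissible operator
has norm at most $r^{Cn}$ on $\mcp_{r^{4d}}$.

Each of the vector fields is diagonalizable on $\mcp_n$, with eigenvalues among
$0,\pm i,\dots,\pm ni$. By Lagrange interpolation, a rotation in a coordinate
plane therefore acts on $\mcp_n$ as a polynomial of degree at most $2n$ in one
field, with coefficients bounded by $C^n$. Each $g\in SO(d)$ is a product of
boundedly many such rotations. Thus there are uniformly admissible operators
$Z_g$, measurable in $g$, with $Z_gf(\omega)=f(g\omega)$ for $f\in\mcp_n$.
For a linear map $B:\mcp_n\to\mcp_{Cr}$ set
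$$D_Bf(\omega)=|\Sphere|\sum_{Y\in\mcp_n}(BY)(\omega)
\int_{SO(d)}Y(g\omega)(Z_gf)(\omega)\,dg,$$
with normalized Haar measure. Then $D_B=B$ on $\mcp_n$, and $D_B$ is admissible
if $\|B\|\leq r^{Cn}$.

Suppose that the compression of $B$ to $\mcp_n$ is symmetric. Let
$${\bf q}=\prod_{k=0}^n\bigl(-\Delta_{\Sphere}-k(k+d-2)\bigr),\qquad
D'=\tfrac12(D_B+D_B^\top).$$
The operator ${\bf q}$ vanishes on $\mcp_n$ and is at least $1$ on
$\mcp_n^\perp$. As $B$ and $D'$ have the same compression, we have
$B-D'={\bf q}B'$ on $\mcp_n$ for a unique
$B':\mcp_n\to\mcp_{Cr}\ominus\mcp_n$. The operator
$$D[B]=D'+{\bf q}D_{B'}+D_{B'}^\top{\bf q}$$
is symmetric, is linear in $B$, and equals $B$ on $\mcp_n$. It too is
admissible if $\|B\|\leq r^{Cn}$.

Take $B=B_0+\diag(q_l^{1/2})B_1$. For $|\lambda|\leq r^{4d}$ the norm of
$D[B]$ on $\mcp_{r^{4d}}$ is at most $\Lambda^{1/2}r^{C_*n}$, with $C_*$
independent of $\Lambda\geq1$. Choose $\Lambda=r^{2(C_*+1)n}$, and put
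$$\mathcal D(\lambda)=\Lambda{\bf q}+D[B]
=\sum_{k\leq3n}\lambda^{2k}\mathcal D_k.$$
The $\mathcal D_k$ are admissible and symmetric, and in the stated range
\begin{equation}\label{eq:step1}
\mathcal D(\lambda)_{YY'}=(q_lq_{l'})^{1/2}\bigl(K_{YY'}+O(r^{-n})\bigr).
\end{equation}

{\em Step 2: a differential operator in a layer.}
Fix Gevrey functions of order two, $\psi_0\in C_c^\infty((-1,1))$ with integral
$1$, and $\chi_0\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Define $\psi$
by multiplying $\widehat\psi_0$ by the Taylor polynomial of degree $n$ of
$1/\widehat\psi_0$ at $0$. Then $\psi$ is supported in $(-1,1)$, its integral
is $1$, its moments of orders $1,\dots,n$ vanish, and
$|\psi^{(k)}|\leq r^{3n}C^k(k!)^2$. With $h=r^{-C_2}$, $C_2>5d$, put
$$\chi=\chi_0\Bigl(\frac{|x|-b}h\Bigr),\qquad
\mathcal L=\frac{|x|^{1-d}}h\psi\Bigl(\frac{|x|-b}h\Bigr)
\sum_k\mathcal D_k(-\Delta)^k=\sum_{|\alpha|\leq Cn}a_\alpha(x)D^\alpha.$$
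Here $D=-i\partial$, and $\mathcal D_k$ acts in the angular variables. Let
$f=u/m_l(b\lambda)$ and $f'=u'/m_{l'}(b\lambda)$. Since
$-\Delta f'=\lambda^2f'$,
$$\int f\,\mathcal Lf'=\mathcal D(\lambda)_{YY'}\int
\frac1h\psi\Bigl(\frac{s-b}h\Bigr)
\frac{m_l(s\lambda)m_{l'}(s\lambda)}{m_l(b\lambda)m_{l'}(b\lambda)}ds.$$
By (\ref{eq:logder}) the quotient is holomorphic and bounded for complex $s$
with $|s-b|\leq r^{-4d}$. So the last integral is
$1+O(r^{3n}(hr^{4d})^n)$. We fix $C_2$ so large that
\begin{equation}\label{eq:step2}
\int f\,\mathcal Lf'=\mathcal D(\lambda)_{YY'}+O(r^{-n}).
\end{equation}

{\em Step 3: an oscillating potential.}
Let $\Xi=r^4/h$, $\varepsilon=(r^2\Xi)^{-2}$ and $N=C_3n$, where the integer
$C_3$ is large enough that $N$ exceeds the order of $\mathcal L$. For $y$ in
the grid $\varepsilon\{1,\dots,N\}^d$ put $\kappa_y=2y/|y|^2$. These vectors lie
in the positive orthant, and
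$|\kappa_y-\kappa_{y'}|=2|y-y'|/(|y||y'|)$. Thus the points $0$ and
$\pm\kappa_y$ are at mutual distances greater than $2\Xi$. The coefficients
$c_{\alpha,y}$ of the tensor product Lagrange polynomials of the grid satisfy
$$\sum_yc_{\alpha,y}y^{\alpha'}=\delta_{\alpha\alpha'}
\quad(|\alpha|,|\alpha'|<N),\qquad
|c_{\alpha,y}|\leq C^N\varepsilon^{-|\alpha|}.$$
Define
$$g_y=-\frac{|\kappa_y|^2}2\sum_\alpha
\frac{\alpha!}{|\alpha|!}c_{\alpha,y}a_\alpha,\qquad
W=t\sum_y\bigl(g_ye^{i\kappa_y\cdot x}+\chi e^{-i\kappa_y\cdot x}\bigr).$$
Then $W$ is affine in the data and has the required support and bounds. Also
\begin{equation}\label{eq:synth}
\sum_yg_y|\kappa_y|^{-2}\sum_{k<N}(y\cdot D)^k=-\tfrac12\mathcal L.
\end{equation}

The functions $\chi$ and $g_y$, multiplied by $f$, by $f'$ or by $ff'$, have
derivatives of each order $k$ bounded by $r^{Cn}(C/h)^k(k!)^2$. Their Fourier
transforms are therefore bounded by $r^{Cn}\exp(-c\sqrt{h|\xi|})$. Hence the
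region $|\xi|>\Xi$ contributes $O(e^{-r})$ to each integral below, even after
multiplication by $r^{Cn}|\xi|^{2N}$. The multiplier
$(|\xi|^2-\lambda^2)^{-1}$ is bounded. It follows that
$\int Wff'=O(e^{-r})$, and that in $t^{-2}\int Wf\,R_0(Wf')$ only the pairs of
opposite frequencies contribute more than $O(e^{-r})$. These pairs give
\begin{equation}\label{eq:resonant}
\sum_y\int fg_y\,\bigl((D-\kappa_y)^2-\lambda^2\bigr)^{-1}(\chi f')
\end{equation}
and the same expression with $f$ and $f'$ exchanged. For $|\xi|\leq\Xi$,
$$\frac{|\kappa_y|^2}{|\xi-\kappa_y|^2-\lambda^2}
=\sum_{k<N}\Bigl(y\cdot\xi-\frac{|\xi|^2-\lambda^2}{|\kappa_y|^2}\Bigr)^k
+O(\varepsilon^{N/2}).$$
The remainder contributes at most $r^{Cn}C^N\varepsilon^{N/2-Cn}$ to
(\ref{eq:resonant}), with $C$ independent of $C_3$. This is $O(r^{-n})$ once
$C_3$ is large. The sum is the symbol of a differential operator, and
$(D^2-\lambda^2)(\chi f')=0$ near $\supp g_y$. By (\ref{eq:synth}), the
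expression (\ref{eq:resonant}) thus equals
$-\frac12\int f\mathcal Lf'+O(r^{-n})$. Now (\ref{eq:layer}) follows from
(\ref{eq:step1}), (\ref{eq:step2}) and the symmetry of $\mathcal D$.
\end{proof}

Let $r_1$ be large and $r_{j+1}=r_j^{4d}$. We attach an index $j$ to the
objects above when $r=r_j$, and write $\mu^{(j)}=\diag(\mu_l^{(j)})$. Let
$V=\sum_jW_j$, where $W_j$ is given by Proposition \ref{p:layer} with
arbitrary data. The sum converges in $C^\infty$, uniformly in the data. It is
supported in $1/2\leq|x|\leq1$, and $\|V\|_\infty\leq1$.

For large $\rho$ define $j$ by
$r_j^{1-\gamma/4}\leq\rho<r_{j+1}^{1-\gamma/4}$. We call the layer $j$
{\em active} at the scale $\rho$. We call the layer $j+1$ active as well if
$\rho\geq r_{j+1}^{1-3\gamma/4}$. Let $\mu_l^*$ be the sum of
$|\mu_l^{(j')}|$ over the active $j'$.

\begin{lemma}\label{l:compare}
Let $\lambda/\rho$ range over a compact subset of the upper half plane, and let
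$L=C'\rho$, where $C'$ is sufficiently large depending on that set. Then, as
$\rho\to\infty$,
$$|s_V(\lambda)|=(1+o(1))\,|\det(P+\beta\tilde A)|.$$
Here $\tilde A$ is a symmetric matrix on $\mcp_L$, holomorphic in $\lambda$ and
in the data, and
$$\Bigl|\tilde A_{YY'}-\sum_{j'\ \rm active}
\bigl(\mu^{(j')}K^{(j')}\mu^{(j')}\bigr)_{YY'}\Bigr|
\leq e^{-n_j}\mu_l^*\mu_{l'}^*.$$
The estimates are uniform in the data. They also hold if the layers beyond the
active ones are deleted from $V$.
\end{lemma}
\begin{proof}
Let $l,l'\leq L$, and write $\delta=\exp(-c\rho/\ln\rho)$. For active $j'$, the
numbers $r_{j'}^{Cn_{j'}}$ are $\exp(o(\rho/\ln\rho))$, and so is $1/t_j$. An
active layer is at distance at least $c/\ln\rho$ from all other layers. Thus
(\ref{eq:logder}) gives
$$\|u\|_{L^2(\supp(W_1+\dots+W_{j-1}))}\leq\delta\mu_l^*,\qquad
\|W_{j'}u\|\leq r_{j'}^{Cn_{j'}}\mu_l^*\quad(j'\text{ active}).$$
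The sum of the layers beyond the active ones is $O(e^{-C\rho})$ for every $C$,
whereas $\|u\|_{L^2(B(0,1))}$ and $1/\mu_l^*$ are at most $e^{C\rho}$ for some
$C$. So in (\ref{eq:s}) we may keep only the active layers in the explicit
factors $V$, at the cost of an error $\delta\mu_l^*\mu_{l'}^*$.

Conjugation by $e^{c\rho\dist(x,S)}$ gives the usual Combes--Thomas estimate
$$\|1_SR_V1_{S'}\|\leq Ce^{-c\rho\dist(S,S')},$$
and likewise for $R_0$. This disposes of the terms which involve two different
active layers. It also shows that $R_V-R_0=-R_0VR_V$, cut off on both sides to
the active layer $j'$, has norm at most $C\delta+Ct_{j'}^{1/2}$. Hence $R_V$
may be replaced by $R_0$ in the remaining terms. By (\ref{eq:layer}), the
asserted estimate holds for $A_V$, with an error
$o(e^{-n_j})\mu_l^*\mu_{l'}^*$.

Finally, $\|u\|_{L^2(B(0,1))}\leq Ce^{-l}$ for $l>L$, by (\ref{eq:kap}). So the
block of $I+\beta A_VP$ on $\mcp_L^\perp$ is $I+o(1)$ in trace norm. Let
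$P+\beta\tilde A$ be the Schur complement of the corresponding block of
$P+\beta A_V$. Since $\|Vu\|\leq e^{o(\rho)}\mu_l^*$ for $l\leq L$, passing
from $A_V$ to $\tilde A$ changes the entries by at most
$e^{-\rho}\mu_l^*\mu_{l'}^*$.
\end{proof}

We shall also use the following consequence of (\ref{eq:sum}) and
(\ref{eq:size}). In the setting of the lemma, $b_j\to1$, while $\ln t_j$ and
$\ln q_l^{(j)}$ are $o(\rho)$. Therefore, for $l\leq L$,
\begin{equation}\label{eq:main}
\ln|\beta(\mu_l^{(j)})^2|=2\phi(l,\lambda)+o(\rho),\qquad
\sum_{Y\in\mcp_L}\ln^+|\beta(\mu_l^{(j)})^2|=H(\lambda)+o(\rho^d).
\end{equation}

\section{Moving the resonances in a disc}\label{s:move}

We now choose the data of the layers, one after another. In this section
$r=r_j$, and we mostly omit the index $j$. We regard $\lambda$, with
$\Im\lambda>0$, as a function of $\zeta$ for $|\zeta|\leq3/2$. We fix $C_0$ to
be the constant $C'$ of Lemma \ref{l:compare} for this set, with $\rho=r$. Put
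$$\vartheta=\exp(-r^{1/2}),\qquad\tau=\exp(-r^{5/4}).$$

\begin{prop}\label{p:move}
If $r_1$ is large, the data of $W_j$ can be chosen as holomorphic functions of
$w_1,\dots,w_j$, for $|w_1|,\dots,|w_j|<2$, so that the following hold.

(a) $B_0-\vartheta\zeta^{3n}I$ has degree at most $2n$, and $B_1$ has degree
less than $n$.

(b) Fix $\delta>0$. For $|\zeta|\leq1-\delta$, outside a set of area $o(1)$,
$$\ln|s_{W_1+\dots+W_j}(\lambda)|=H(\lambda)
+\ln\bigl|\det\bigl(w_jI+O(e^{-c_\delta r^2})\bigr)\bigr|+o(r^d)$$
as $j\to\infty$. Here $c_\delta>0$, and the determinant is that of a square
matrix of size $M\asymp r^{d-2}$.
\end{prop}

\begin{proof}
Suppose that the earlier layers have been chosen. Apply Lemma \ref{l:compare}
to $W_1+\dots+W_j$ with $\rho=r$. Only the layer $j$ is active, and on $\mcp_L$
\begin{equation}\label{eq:normal}
P+\beta\tilde A=\beta\mu\bigl(K+\diag(x_l)+O(\vartheta)\bigr)\mu,\qquad
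x_l=\frac{(-1)^l}{\beta\mu_l^2}.
\end{equation}
All estimates below are uniform in $j$ and in the earlier layers.

{\em Step 1: the zeros to be moved.}
By (\ref{eq:main}) there is a $c_1>0$ such that $|x_l|\leq e^{-cr}$ for
$l\leq c_1r$. Also $|x_l|>1$ for $l$ near $L$, and $|x_l|\leq e^{Cr}$ for all
$l\leq L$. Put $d_l=1+x_l$, and let $\mcz$ be the set of zeros of the $d_l$,
$l\leq L$, in $|\zeta|\leq5/4$. By (\ref{eq:logder}) and Cauchy's estimate,
\begin{equation}\label{eq:dx}
|\partial_\lambda\ln x_l|\asymp1,\qquad\partial_\lambda^2\ln x_l=O(1/r).
\end{equation}
So, in the variable $\zeta$, the zeros of each $d_l$ are $c/r$-separated, and
$|d_l'|\asymp r$ at them. In particular $\#\mcz\leq Cr^3$. It also follows that
\begin{equation}\label{eq:dlow}
|d_l(\zeta)|\geq c\min(1,r\dist(\zeta,\mcz))\max(1,|x_l|),\qquad|\zeta|\leq1.
\end{equation}
For $c_1r\leq l<L$ we have $|x_{l+1}/x_l|\asymp1$, by (\ref{eq:size}) and the
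formula for $q_l$. Hence at each point of $|\zeta|\leq1$ there is an
$l\geq c_1r$ with $|x_l|\asymp1$. By (\ref{eq:dx}), that $d_l$ vanishes within
distance $A/r$ of the point, where $A$ is a constant.

Let $\epsilon=1/\ln r$ and $\varrho=1-4\epsilon$. We can now choose points
$\zeta_1,\dots,\zeta_k$ as in Lemma \ref{l:Q}, with
$d_{l_\alpha}(\zeta_\alpha)=0$ and $l_\alpha\geq c_1r$. Choose
$M\asymp r^{d-2}$ so that there are at least $2M$ basis harmonics of each degree
$l\geq c_1r$. Using columns of the form $(Y\pm iY')/\sqrt2$, we obtain matrices
$e_\alpha^\pm$, each with $M$ columns of degree $l_\alpha$, such that
$$(e_\alpha^\pm)^\top e_\alpha^\pm=0,\qquad(e_\alpha^+)^\top e_\alpha^-=I.$$

{\em Step 2: reduction of the matrix.}
Let $\ell=\lceil r^{3/2}/n\rceil$ and $X=\ell n$. Since $n^d\geq r^{d-1/4}$, we
have $\ell M\leq\dim\mcp_n$. Group the coordinates of an element of $\mcp_n$ as
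$f=(f_0,\dots,f_{\ell-1},f_*)$, with $f_s\in\Complex^M$.

Let $p=(p_0,p_1)$ be a pair of matrix polynomials of degree less than $X$,
where $p_0$ is symmetric of size $M$ and
$p_1:\Complex^M\to\mcp_L\ominus\mcp_n$. Assume that $\|p\|<\vartheta^{2/3}$, in
the supremum norm on the unit disc. Write
$p=\sum_{s<\ell}\zeta^{sn}(p_{0,s},p_{1,s})$, where $p_{0,s}$ and $p_{1,s}$
have degree less than $n$. With the notation $f^2=f^\top f$, define data by
\begin{align*}
f^\top B_0f&=\sum_{s=1}^{\ell-1}(f_s-\zeta^nf_{s-1})^2+f_*^2
+\vartheta\zeta^{3n}f^2+f_0^\top\sum_{s<\ell}p_{0,s}f_s,\\
B_1f&=\sum_{s<\ell}p_{1,s}f_s.
\end{align*}
These data satisfy (a).

Use $f_0$, the differences $f_s-\zeta^nf_{s-1}$, and $f_*$ as new coordinates.
For $|\zeta|\leq1$ this substitution has determinant $1$, and it and its
inverse have norm at most $r^C$. When the differences vanish we have
$f_s=\zeta^{sn}f_0$, so the two sums containing $p$ become $p_0f_0$ and
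$p_1f_0$. Make this substitution in the quadratic form
$K+\diag(x_l)+O(\vartheta)$ of (\ref{eq:normal}). The block belonging to the
differences and $f_*$ becomes $I+O(r^C\vartheta^{2/3})$, and its coupling to the
other coordinates is $O(r^C\vartheta^{2/3})$. The Schur complement of this
block is a symmetric matrix
$$F=\begin{pmatrix}F_0&F_1^\top\\F_1&F_2\end{pmatrix}
\quad\text{on }\Complex^M\oplus(\mcp_L\ominus\mcp_n).$$
It is holomorphic in $\zeta$, $p$ and $w_1,\dots,w_{j-1}$. On $|\zeta|\leq1$ it
satisfies
\begin{equation}\label{eq:F}
(F_0,F_1)=p+O(r^C\vartheta),\qquad F_2=\diag(d_l)+O(r^C\vartheta),
\qquad\|F_2\|\leq e^{Cr}.
\end{equation}
Put $G=F_2^{-1}$ and $\sigma=F_0-F_1^\top GF_1$. At points of the unit disc with
$\dist(\zeta,\mcz)\geq r^{-7}$, the bound (\ref{eq:dlow}) gives
\begin{equation}\label{eq:G}
G=\diag(1/d_l)+O(r^C\vartheta)=O(r^C).
\end{equation}
It also gives
$\ln|\det F_2|=\sum_{Y\in\mcp_L}\ln^+|x_l|+O(r^{d-1}\ln r)$. By
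(\ref{eq:normal}) and (\ref{eq:main}), at such points
\begin{equation}\label{eq:ssigma}
\ln|s_{W_1+\dots+W_j}(\lambda)|=H(\lambda)+\ln|\det\sigma|+o(r^d).
\end{equation}

{\em Step 3: the equations for $p$.}
Our aim is to make $\sigma-\tau^2w_jI$ vanish to order $k\asymp r^2$ at
$\zeta=0$. The polynomial $p_0$ controls only $X\asymp r^{3/2}$ Taylor
coefficients, so we use instead the principal parts of $\sigma$ near the
$\zeta_\alpha$.

Choose a circle $\Gamma_0$ about $0$ with radius in
$[1-2\epsilon,1-\epsilon]$, and circles $\Gamma_\alpha$ about $\zeta_\alpha$
with radii in $[r^{-3},2r^{-3}]$. Since $\#\mcz\leq Cr^3$, we can keep all of
them at distance at least $r^{-7}$ from $\mcz$. Let $\Gamma'$ be the circle
$|\zeta|=1-3\epsilon$. For a meromorphic function $f$ and $0\leq\alpha\leq k$,
let $\mcc_\alpha[f]$ be the sum of its principal parts inside $\Gamma_\alpha$.
The Cauchy integral of $f$ over $\Gamma_\alpha$ equals $f-\mcc_\alpha[f]$ inside
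the circle and $-\mcc_\alpha[f]$ outside it. This provides both the bounds and
the holomorphic dependence on parameters which are used below.

We have three unknowns, each of norm less than $\vartheta^{2/3}$. The first is
$p$. The second is a matrix function $g$ of the same shape as $p_1$,
holomorphic in the unit disc and continuous on its closure. The third is a
family $S=(S_1,\dots,S_k)$ of symmetric matrices of size $M$, with the maximum
norm. Fix square roots $a_\alpha$ of
$\tau Q_\alpha d_{l_\alpha}'(\zeta_\alpha)$, and put
$$\eta_\alpha=a_\alpha\bigl(e_\alpha^++\tfrac12e_\alpha^-S_\alpha\bigr),\qquad
y=\sum_{\alpha=1}^k\mcc_\alpha[G\eta_\alpha],\qquad
\Pi=\sum_{\alpha=1}^k\mcc_\alpha[\eta_\alpha^\top G\eta_\alpha].$$
Inside $\Gamma_\alpha$ the function $y-G\eta_\alpha$ is holomorphic. Therefore
$$J=\bigl(y^\top F_2y-\Pi,\ F_2y+\tau g\bigr)$$
is holomorphic in the whole disc. Estimating on the unit circle, we find that
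$F_2y$ and $J$ have norm at most $e^{Cr}\tau^{1/2}$.

Let $T$ denote truncation of Taylor series to degree less than $X$. Put
\begin{gather*}
(E_0,E_1)=(I-T)\bigl((F_0,F_1)-J\bigr),\qquad y_0=GE_1-\mcc_0[GE_1],\\
\sigma_0=E_0-y_0^\top F_2y-y^\top F_2y_0-y_0^\top F_2y_0.
\end{gather*}
By the Schwarz lemma, $E_0$ and $E_1$ are bounded by $|\zeta|^X$, and hence by
$e^{-\epsilon X}\leq\tau^3$ on and inside $\Gamma_0$. The functions $y_0$ and
$\sigma_0$ are holomorphic inside $\Gamma_0$. The function
$F_2\mcc_0[GE_1]=E_1-F_2y_0$ is holomorphic in the unit disc. By (\ref{eq:F})
and (\ref{eq:G}),
\begin{equation}\label{eq:tails}
\|\sigma_0\|\leq\tau^2\ \text{ on }\Gamma',\qquad
\|F_2\mcc_0[GE_1]\|\leq\tau^2\ \text{ for }|\zeta|\leq1.
\end{equation}

For $f$ holomorphic near $0$ and $1\leq\alpha\leq k$ define
$$\Theta_\alpha[f]=\Res_{\zeta=0}\frac{f(\zeta)}{Q(\zeta)(\zeta-\zeta_\alpha)}
=\Res_{\zeta=0}f(\zeta)\zeta^{-k}
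\prod_{\alpha'\neq\alpha}(\zeta-\zeta_{\alpha'}).$$
These products form a basis of the polynomials of degree less than $k$. So $f$
vanishes to order $k$ at $0$ exactly when all the $\Theta_\alpha[f]$ vanish.
Consider the map $(p,g,S)\mapsto(\hat p,\hat g,\hat S)$ given by
\begin{align*}
\hat p&=p-T\bigl((F_0,F_1)-J\bigr),\\
\hat g&=-\tau^{-1}F_2\mcc_0[GE_1],\\
\hat S_\alpha&=S_\alpha-\tau^{-1}\Theta_\alpha[\sigma_0-\Pi-\tau^2w_jI].
\end{align*}
It is holomorphic in the unknowns and in $w_1,\dots,w_j$, and it preserves the
symmetry of $p_0$ and the $S_\alpha$.

{\em Step 4: solving the equations.}
We claim that $\hat p$, $\hat g$ and $\hat S$ are all $O(r^C\vartheta)$. For
$\hat p$ this follows from (\ref{eq:F}), since $Tp=p$ and $\|T\|\leq X$. For
$\hat g$ it follows from (\ref{eq:tails}).

For $\hat S$, integration over $\Gamma'$ and (\ref{eq:Q}) give
$\|\Theta_\alpha[\sigma_0-\tau^2w_jI]\|\leq e^{Cr}\tau^2$. The rational
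function $\Pi/(Q(\zeta)(\zeta-\zeta_\alpha))$ is $O(\zeta^{-2})$ at infinity, so
$$\Theta_\alpha[\Pi]=-\sum_{\alpha'=1}^k\frac1{2\pi i}
\int_{\Gamma_{\alpha'}}\frac{\eta_{\alpha'}^\top G\eta_{\alpha'}}
{Q(\zeta)(\zeta-\zeta_\alpha)}\,d\zeta.$$
By (\ref{eq:G}) and Lemma \ref{l:Q}, on $\Gamma_{\alpha'}$ we have
\begin{equation}\label{eq:small}
\frac{\eta_{\alpha'}^\top G\eta_{\alpha'}}{Q}
=\tau\,\frac{Q_{\alpha'}d_{l_{\alpha'}}'(\zeta_{\alpha'})}
{Q\,d_{l_{\alpha'}}}\,S_{\alpha'}+O(\tau r^C\vartheta)=O(\tau r^C).
\end{equation}
The scalar quotient in the middle is holomorphic inside $\Gamma_{\alpha'}$ and
equals $1$ at $\zeta_{\alpha'}$. Hence
$\Theta_\alpha[\Pi]=-\tau(S_\alpha+O(r^C\vartheta))$, and the claim follows.

Lemma \ref{l:fixed} now gives a fixed point which is holomorphic in
$w_1,\dots,w_j$. Its component $p$ defines $W_j$. The equation $\hat p=p$ says
that $(F_0,F_1)=J+(E_0,E_1)$. Together with $\hat g=g$ it gives
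$F_1=F_2(y+y_0)$. Consequently
$$\sigma=F_0-(y+y_0)^\top F_2(y+y_0)=\sigma_0-\Pi.$$
The equation $\hat S=S$ says that $\sigma-\tau^2w_jI$ vanishes to order $k$ at
$0$. So $(\sigma-\tau^2w_jI)/Q$ is holomorphic in the region inside $\Gamma'$
and outside $\Gamma_1,\dots,\Gamma_k$.

Apply Cauchy's formula in this region. On $\Gamma'$ the function is bounded by
$e^{Cr}\tau$. On $\Gamma_\alpha$ it differs from
$-\eta_\alpha^\top G\eta_\alpha/Q$ by a function which is holomorphic inside
$\Gamma_\alpha$, and which therefore contributes nothing. Using
(\ref{eq:small}), we obtain
$$\|\sigma-\tau^2w_jI\|\leq|Q(\zeta)|\quad\text{if }|\zeta|\leq\varrho
\text{ and }\dist(\zeta,\mcz)\geq3r^{-3}.$$
The points excluded by the last condition have area $O(r^{-3})$. At the other
points with $|\zeta|\leq1-\delta$, (\ref{eq:Q}) gives
$\sigma=\tau^2(w_jI+O(e^{-c_\delta r^2}))$. Since $M\ln\tau=o(r^d)$, part (b)
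follows from (\ref{eq:ssigma}).
\end{proof}

\section{Proofs of Theorems \ref{thm:univ} and \ref{thm:neg}}

Let $V=V_w=\sum W_j$, with the layers of Proposition \ref{p:move}. We first
show that away from the discs $|\zeta^{(j)}|\leq1$ the determinant has maximal
size, whatever $w$ is.

\begin{lemma}\label{l:outside}
Fix $\xi$ with $\Im\xi>0$ and f ix $\delta>0$. Let $\rho\to\infty$, with $j$ as
in Lemma \ref{l:compare}, and suppose that $|\zeta^{(j)}(\rho\xi)|\geq1+\delta$.
Then there are $\lambda$ with $|\lambda-\rho\xi|\leq1$ and
$\ln|s_V(\lambda)|\geq H(\lambda)-o(\rho^d)$.
\end{lemma}
\begin{proof}
Note that $\zeta^{(j+1)}(\rho\xi)\to2$. For an active layer put
$k_l=\vartheta\zeta^{3n}$ if $l\leq n$, and $k_l=1$ otherwise. Near $\rho\xi$ we
have $|k_l|\geq1$. Proposition \ref{p:move}(a) gives
$B_0=\vartheta\zeta^{3n}I+O(|\zeta|^{2n})$ and $B_1=O(|\zeta|^n)$. Hence
$$|K_{YY'}-k_l\delta_{YY'}|\leq\exp(-\rho^c)\,|k_lk_{l'}|^{1/2}.$$
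Define
$$g_l(\lambda)=(-1)^l+\sum_{j'\ \rm active}\beta k_l^{(j')}(\mu_l^{(j')})^2,$$
and let $g_l^*$ be the largest modulus of these two or three terms. By Lemma
\ref{l:compare},
\begin{equation}\label{eq:dominant}
|(P+\beta\tilde A)_{YY'}-g_l\delta_{YY'}|
\leq\exp(-\rho^c)(g_l^*g_{l'}^*)^{1/2}.
\end{equation}

Write $\lambda=\lambda_0+z$, where $\lambda_0=\rho\xi$ and $|z|\leq9$. By
(\ref{eq:logder}), each term of $g_l$ equals its value at $z=0$ times
$e^{\omega z}(1+O(\rho^{-c}))$. Here $\omega=0$ for the first term, and
$\omega=2\lambda_0^{-1}(\nu^2-b_{j'}^2\lambda_0^2)^{1/2}$ for the others. These
exponents are bounded, and are at mutual distances at least $c/\ln\rho$.
Inverting the Vandermonde system for the derivatives at $z=0$, we get
$$\max_{|z|\leq1}|g_l|\geq c\,g_l^*(\lambda_0)(\ln\rho)^{-3},\qquad
\max_{|z|\leq9}|g_l|\leq Cg_l^*(\lambda_0).$$
Apply Lemma \ref{l:super} to $\ln(Cg_l^*(\lambda_0)/|g_l|)$, centered at a point
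where the first maximum is attained and rescaled by a factor $2$. Take $R=4$,
normalized area, $\epsilon=C\ln\ln\rho$ and $\eta=\ln^2\rho$. It follows that
$|g_l|\geq c\,e^{-\ln^2\rho}g_l^*$ on $|z|\leq1$, outside a set of area
$O(\rho^{-2})$.

There are only $O(\rho)$ values of $l$, so at some point this bound holds for
all of them. At that point (\ref{eq:dominant}) gives
$$\ln|s_V(\lambda)|=\sum_{Y\in\mcp_L}\ln|g_l|+o(1)
\geq\sum_{Y\in\mcp_L}\ln^+|\beta(\mu_l^{(j)})^2|-o(\rho^d).$$
We conclude by (\ref{eq:main}).
\end{proof}

\noindent{\em Proof of Theorem \ref{thm:univ}.}
Along the sequence $\rho=r_j^2$, Lemma \ref{l:outside} applies to every $\xi$.
By Lemma \ref{l:crit}, $v_\rho(V)\to0$ along this sequence. This proves the
assertion about the upper limit.

For $|\zeta^{(j)}|\leq1$, Lemma \ref{l:upper} and Cauchy's estimate in the
potential give
$$|s_V(\lambda)-s_{W_1+\dots+W_j}(\lambda)|
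\leq e^{Cr_j^d}\sum_{j'>j}\|W_{j'}\|_\infty\leq1.$$

Suppose that $r_j^{-2}\ln|w_j|\to0$, and fix $\delta>0$. Then
$w_jI+O(e^{-c_\delta r_j^2})=w_j(I+o(1))$. So Proposition \ref{p:move}(b) shows
that
\begin{equation}\label{eq:inside}
\ln|s_V(\lambda)|=H(\lambda)+o(r_j^d)\quad\text{for }
|\zeta^{(j)}|\leq1-\delta,
\end{equation}
outside a set of area $o(1)$ in the variable $\zeta^{(j)}$. Take any sequence
$\rho\to\infty$, with $j$ as in Lemma \ref{l:compare}, and pass to a subsequence
along which $\rho/r_j\to s\in[0,\infty]$. If $s=0$ or $s=\infty$, then Lemma
\ref{l:outside} applies to every $\xi$. Otherwise it applies when
$2|s^2\xi^2+1|>1$, and (\ref{eq:inside}) applies when $2|s^2\xi^2+1|<1$. In
every case Lemma \ref{l:crit} gives $v_\rho(V)\to0$. Thus $V\in\mfm_1$, by
(\ref{eq:equiv}).

If $r_j^{-2}\ln|w_j|$ does not tend to zero, then $|w_j|\leq e^{-cr_j^2}$ for
some $c>0$ and infinitely many $j$. For those $j$, Proposition \ref{p:move}(b)
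gives $\ln|s_V(\lambda)|\leq H(\lambda)-c'r_j^d$ on $|\zeta^{(j)}|\leq1/2$,
outside a set of area $o(1)$. This region lies in
$3r_j/4\leq|\lambda|\leq3r_j/2$, and the integrand defining $v_r$ is
nonnegative. Hence $v_{3r_j/4}(V)$ does not tend to zero, and
$V\notin\mfm_1$. \qed

\medskip
\noindent{\em Proof of Theorem \ref{thm:neg}.}
If $G$ is empty, take all $w_j=1$. Otherwise write $G=\bigcap_mU_m$, where the
sets $U_m\subset\Omega$ are open and decreasing. Write $U_m$ as the union of
nonempty compact sets $K_{m,k}$, $k\geq1$, forming a locally finite family in
$U_m$. Choose $\epsilon_{m,k}>0$ so that
$$\epsilon_{m,k}\Bigl(1+\ln\frac2{\dist(K_{m,k},\Complex\setminus U_m)}\Bigr)
\leq\frac1{m+k}.$$
Cover $K_{m,k}$ by finitely many discs of radius $2\exp(-1/\epsilon_{m,k})$
with centers in $K_{m,k}$. List all the centers, with the corresponding numbers
$\epsilon_{m,k}$, as a sequence $(z_s,\epsilon_s)$, $s\geq1$, and put
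$$\varphi_s(z)=\epsilon_s\ln(|z-z_s|/2)\leq0.$$

If $z\in G$, then $\varphi_s(z)\leq-1$ for infinitely many $s$. If $z\notin G$,
then $\varphi_s(z)\to0$. Indeed, $|\varphi_s(z)|\leq1/(m+k)$ whenever
$z\notin U_m$. For each of the finitely many $m$ with $z\in U_m$, the distance
from $z$ to $K_{m,k}$ is bounded below for large $k$, and $\epsilon_{m,k}\to0$.

Choose $j(1)<j(2)<\cdots$ with $\epsilon_sr_{j(s)}^2\geq1$. Set
$$w_{j(s)}(z)=\Bigl(\frac{z-z_s}2\Bigr)^{\lceil\epsilon_sr_{j(s)}^2\rceil},$$
and $w_j(z)=1$ for all other $j$. Then $r_{j(s)}^{-2}\ln|w_{j(s)}(z)|$ lies
between $2\varphi_s(z)$ and $\varphi_s(z)$. By Theorem \ref{thm:univ}, the
family $V(z)=V_{w(z)}$ has all the required properties. The last assertion of
the theorem is the case $G=\Omega\setminus\{0\}$. \qed

\end{document}
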